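\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb,fullpage}
\usepackage{tcolorbox}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{open}{Open problem}

\newcommand{\A}{\mathcal{A}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ip}[1]{\langle{#1}\rangle}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\spn}{span}

\title{Generalized comparison trees from short certificates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $H$ be a finite set of hyperplanes in $\R^d$. Kane, Lovett and Moran [ICALP 2018] proved that
point location in $H$ can be done by a linear decision tree of depth $O(d^4\log d\log|H|)$ in which
every query is a \emph{generalized comparison}, that is, a linear combination of two members of $H$.
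We give a short and elementary proof of this theorem, with the slightly better bound $O(d^4\log|H|)$.

The proof uses a basis of maximum volume to show that the cell of any point is certified by
$d(d+1)$ queries from an explicit finite list. The classical halving strategy then turns these
certificates into a tree. The only result we quote is Helly's theorem. In particular, the proof needs
no isotropic position, no randomness, and no reduction to general position.
\end{abstract}

\section{Introduction}

Let $H\subset\R^d$ be a set of $n$ vectors, each viewed as the normal of a hyperplane through the origin.
In the \emph{point-location} problem, $H$ is known in advance, $x\in\R^d$ is hidden, and the goal is to
find the sign pattern
\[
\A_H(x):=\bigl(\sign(\ip{h,x}) : h\in H\bigr)\in\{-1,0,1\}^H .
\]
The points that share a given pattern form a \emph{cell} of $H$.

A \emph{linear decision tree} (LDT) is a deterministic adaptive strategy for this task. At each step it
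picks a \emph{query} $q\in\R^d$ and is told $\sign(\ip{q,x})$, and at the end it must output $\A_H(x)$.
Its \emph{depth} is the number of queries it makes on the worst input. All other computation is free.

\paragraph{Generalized comparisons.}
It is natural to ask that the queries stay close to $H$. Kane, Lovett, Moran and Zhang~\cite{KLMZ17}
allowed only queries of the form $h$ and $h'-h''$, with $h,h',h''\in H$. These suffice for many sets,
but some sets in $\R^3$ force depth $\Omega(n)$. Kane, Lovett and Moran~\cite{KLM18} therefore
introduced \emph{generalized comparisons}, which are the queries
\[
q=\alpha h'-\beta h'', \qquad h',h''\in H,\quad \alpha,\beta\in\R .
\]
Their main theorem states that with such queries, depth $O(d^4\log d\log n)$ is enough for every $H$.
We prove it in the following slightly stronger form. (If $n\le 1$ then one query is enough.)

\begin{theorem}[Main theorem]\label{thm:main}
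Let $H\subset\R^d$ be any set of $n\ge2$ vectors. There is an LDT of depth $O(d^4\log n)$, all of whose
queries are generalized comparisons, that outputs $\A_H(x)$ for every $x\in\R^d$.
\end{theorem}

\paragraph{Why another proof?}
The proof in~\cite{KLM18} has several layers, none of which appears here.
\begin{itemize}
\item It moves $H$ to isotropic position using Forster's theorem~\cite{For02}.
We only choose the best of finitely many bases.
\item It builds a randomized tree, analyzed by a matrix Chernoff bound and a packing argument, and
derandomizes it by double sampling. Our tree is deterministic from the start.
\item It handles general position first, takes a limit of trees to reach all $H$, and finally repairs
the limit on the lower-dimensional cells. We treat all $H$ and all $x$ together.
\end{itemize}

\subsection{Proof outline}

Take a basis $b_1,\ldots,b_d\in H$ and write $h\in H$ as $\sum_i c_ib_i$, so that
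$\ip{h,x}=\sum_i c_i\ip{b_i,x}$. Generalized comparisons can estimate the ratios between the $d$ terms
of this sum. Rough estimates reveal the sign of the sum, unless the terms nearly cancel.

Our main observation is that for every $x$ there is a single basis in which no $h\in H$ suffers from
cancellation: each sum is at least as large as each of its terms, in absolute value. To find it, divide
every $h$ by $|\ip{h,x}|$ and take a basis of maximum volume. In this basis it is enough to know the
ratios to within $1/d$, so the useful queries form a finite list $Q$ that does not depend on $x$.
Moreover, the queries for one basis lie in $O(d^2)$ planes, and in each plane two answers imply all the
others. So the cell of every point has a certificate made of $O(d^2)$ queries from $Q$.

The good basis depends on $x$, and the tree does not know it. Instead, the tree guesses the answers to
all of $Q$ by a vote among the cells of $Q$ that are still possible. If some point fits the guess, the
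tree tests the certificate of that point. If no point does, it tests $d+1$ guessed answers that
contradict each other. Each such round either finishes or rules out half of the remaining cells.
Since $Q$ has $n^{O(d^2)}$ cells, there are $O(d^2\log n)$ rounds.

\subsection{Related work}

With unrestricted queries, depth polynomial in $d$ and logarithmic in $n$ goes back to Meyer auf der
Heide~\cite{MadH84} and Meiser~\cite{Mei93}. Ezra and Sharir~\cite{ES19} made the dependence on $d$
nearly quadratic. Hopkins, Kane, Lovett and Mahajan~\cite{HKLM20} made it nearly linear, for randomized
trees. After~\cite{KLM18}, this last paper is the closest to ours. It simplifies the inference step
of~\cite{KLM18} by estimating the coordinates of $x$ relative to a reference value, and our
Claim~\ref{c:infer} is an inference of the same kind. However, it still controls cancellation through
isotropic position, and its queries are not restricted to generalized comparisons.

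Our tools are all known. A basis of maximum volume expresses every vector of a set with coefficients in
$[-1,1]$. This is the argument behind Auerbach's lemma and the barycentric spanners of Awerbuch and
Kleinberg~\cite{AK08}. Dividing each constraint by its value at a given point is familiar from
interior-point methods. Lemma~\ref{lem:halving} adapts the bound of Moshkov~\cite{Mos83} and
Heged\H{u}s~\cite{Heg95} on decision trees in terms of the extended teaching dimension (see~\cite{BM18}
for an exposition), which rests on the halving algorithm~\cite{Lit88}. Helly-type arguments are used to
handle inconsistent majority votes in, for example,~\cite{BHMZ20,AMM26}. Our contribution is
Lemma~\ref{lem:cert}, together with the observation that it makes the halving strategy applicable.

\subsection{Open problems}

Our bound is a factor $d^3$ above the counting bound of $\Omega(d\log n)$. One factor of $d$ is lost
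because the certificates have size $O(d^2)$, another because $Q$ is much larger than $H$, and a third
because a whole certificate is spent on each halving. We also do not recover the expected depth
$O(d^3\log d\log n)$ of the randomized tree that~\cite{KLM18} construct for $H$ in general position.

\begin{open}
Does every $H\subset\R^d$ of size $n$ have a generalized comparison LDT of depth $O(d\log n)$?
\end{open}

\section{Preliminaries and two basic claims}

\subsection{Inference}

We use the notion of inference from~\cite{KLMZ17,KLM18}.

\begin{definition}[Inference]
Let $S,P\subset\R^d$ be finite. Two points $x,y$ \emph{agree on} $S$ if $\A_S(x)=\A_S(y)$.
The set $S$ \emph{infers $P$ at $x$} if every $y$ that agrees with $x$ on $S$ also agrees with $x$ on $P$.
\end{definition}

Among queries that lie in a common plane, only two matter.

\begin{claim}\label{c:plane}
Let $P\subset\R^d$ be a finite set with $\dim\spn(P)\le2$, and let $x\in\R^d$.
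Then some $S\subseteq P$ with $|S|\le2$ infers $P$ at $x$.
\end{claim}

\begin{proof}
We may assume that $0\notin P$ and $P\ne\emptyset$. Suppose first that $\ip{p,x}=0$ for some $p\in P$.
Choose $p'\in P$ so that $S=\{p,p'\}$ spans $\spn(P)$. If $y$ agrees with $x$ on $S$ and
$q=\alpha p+\beta p'$, then $\ip{q,y}=\beta\ip{p',y}$ has the same sign as $\ip{q,x}=\beta\ip{p',x}$.

Otherwise, the points $q/\ip{q,x}$, for $q\in P$, lie on a line. Let $S=\{p,p'\}$ give the two outermost
ones. If $y$ agrees with $x$ on $S$, then $\ip{\cdot,y}$ is positive at these two points, and hence at
all points between them. So $\ip{q,y}/\ip{q,x}>0$ for all $q\in P$.
\end{proof}

\subsection{Cells and convex sets}

The following bound is standard. We include the proof for completeness.

\begin{claim}\label{c:count}
A set of $M$ vectors in $\R^d$ has at most $(2M+1)^d$ cells.
\end{claim}

\begin{proof}
Use induction on $M$. The cases $M=0$ and $d=0$ are trivial. Add a vector $q$, which we may assume is
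nonzero, to a set of $M-1$ vectors. Cells are convex, so any cell that $q$ splits meets
$q^\perp\cong\R^{d-1}$. Thus at most $(2M-1)^{d-1}$ cells are split, each into at most three parts.
The total is at most $(2M-1)^d+2(2M-1)^{d-1}\le(2M+1)^d$.
\end{proof}

\begin{theorem}[Helly; see {\cite[Section 1.3]{Mat02}}]\label{thm:helly}
If finitely many convex subsets of $\R^d$ have empty intersection, then some $d+1$ or fewer of them
have empty intersection.
\end{theorem}

\section{Proof of main theorem}

Generalized comparisons and $\A_H$ depend only on the projection of $x$ to $\spn(H)$. So we may assume
that $H$ spans $\R^d$, and in particular that $1\le d\le n$. From now on, a \emph{basis} is an ordered
basis $B=(b_1,\ldots,b_d)$ of $\R^d$ made of vectors from $H$. For each basis, let
\[
Q_B:=\Bigl\{\, d\,c_ib_i-k\,c_jb_j \;:\; \textstyle\sum_{\ell} c_\ell b_\ell\in H,\ \
i,j\in\{1,\ldots,d\},\ \ k\in\{-d,\ldots,d\}\Bigr\},
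\]
and let $Q:=\bigcup_B Q_B$. Every member of $Q$ is a generalized comparison. The proof has two steps.
\begin{enumerate}
\item Every point has a short certificate inside $Q$. This is Lemma~\ref{lem:cert}, proved in
Section~\ref{sec:cert}.
\item Short certificates inside a finite set give a shallow tree. This is Lemma~\ref{lem:halving},
proved in Section~\ref{sec:halving}.
\end{enumerate}

\begin{lemma}\label{lem:cert}
For every $x\in\R^d$, some $S\subseteq Q$ with $|S|\le d(d+1)$ infers $H$ at $x$.
\end{lemma}

\begin{lemma}\label{lem:halving}
Let $Q\subset\R^d$ be any finite set, let $N$ be its number of cells, and let $m\ge d+1$. Suppose that
for every $y\in\R^d$, some $S\subseteq Q$ with $|S|\le m$ infers $H$ at $y$. Then $\A_H(\cdot)$ is
computed by an LDT of depth at most $m(1+\log_2N)$ that makes only queries from $Q$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main} given Lemmas~\ref{lem:cert} and~\ref{lem:halving}]
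There are at most $n^d$ bases, and $|Q_B|\le nd^2(2d+1)$ for each of them. Since $d\le n$ and $n\ge2$,
we get $2|Q|+1\le 7d^3n^{d+1}\le n^{d+7}$. By Claim~\ref{c:count}, $N\le n^{d(d+7)}$.
Lemma~\ref{lem:cert} lets us apply Lemma~\ref{lem:halving} with $m=d(d+1)$, which gives depth at most
\[
d(d+1)\bigl(1+d(d+7)\log_2n\bigr)=O(d^4\log n). \qedhere
\]
\end{proof}

\subsection{A short certificate for every point}\label{sec:cert}

Fix $x\in\R^d$. Call a basis $B$ \emph{good} if every $h=\sum_ic_ib_i$ in $H$ satisfies
\begin{equation}\label{eq:good}
|c_i\ip{b_i,x}|\le|\ip{h,x}| \qquad\text{for } i=1,\ldots,d .
\end{equation}
Lemma~\ref{lem:cert} follows from the next two claims.

\begin{claim}\label{c:basis}
There is a good basis.
\end{claim}

\begin{claim}\label{c:infer}
If $B$ is good, then $Q_B$ infers $H$ at $x$.
\end{claim}

\begin{proof}[Proof of Lemma~\ref{lem:cert} given Claims~\ref{c:basis} and~\ref{c:infer}]
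Let $B$ be good. The set $Q_B$ is the union of the $d(d+1)/2$ sets $Q_B\cap\spn(b_i,b_j)$ with $i\le j$.
By Claim~\ref{c:plane}, each of these sets is inferred at $x$ by at most two of its members.
Together, these at most $d(d+1)$ vectors infer $Q_B$, and hence $H$, at $x$.
\end{proof}

\begin{proof}[Proof of Claim~\ref{c:basis}]
Among the bases with the largest number of vectors orthogonal to $x$, choose $B$ to maximize
\[
\Phi(B):=|\det B|\Big/\prod_{i\,:\,\ip{b_i,x}\ne0}|\ip{b_i,x}| .
\]
Let $h=\sum_\ell c_\ell b_\ell\in H$ and fix $i$. We may assume that $c_i\ip{b_i,x}\ne0$, since
otherwise~\eqref{eq:good} is trivial. Replacing $b_i$ by $h$ gives a basis $B'$ with
$|\det B'|=|c_i|\,|\det B|$. We must have $\ip{h,x}\ne0$, or else $B'$ would have more vectors
orthogonal to $x$ than $B$ does. So $B'$ has equally many such vectors, and therefore
\[
1\ge\frac{\Phi(B')}{\Phi(B)}=\frac{|c_i\ip{b_i,x}|}{|\ip{h,x}|}. \qedhere
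\]
\end{proof}

\begin{proof}[Proof of Claim~\ref{c:infer}]
Let $y$ agree with $x$ on $Q_B$, and let $h=\sum_ic_ib_i\in H$. Put $s_i=c_i\ip{b_i,x}$ and
$t_i=c_i\ip{b_i,y}$, so that $\ip{h,x}=\sum_is_i$ and $\ip{h,y}=\sum_it_i$. By the definition of $Q_B$,
\begin{equation}\label{eq:agree}
\sign(ds_i-ks_j)=\sign(dt_i-kt_j)\qquad\text{for all $i,j$ and all integers $|k|\le d$.}
\end{equation}
Taking $k=0$ shows that $\sign(s_i)=\sign(t_i)$ for all $i$. So if all the $s_i$ vanish, then
$\ip{h,x}=\ip{h,y}=0$ and we are done.

Otherwise, choose $j$ to maximize $|s_j|$. Then $s_j$ and $t_j$ are nonzero and have the same sign.
By~\eqref{eq:agree}, the numbers $ds_i/s_j$ and $dt_i/t_j$ compare in the same way to every integer in
$[-d,d]$. The first number lies in this interval, so the two are either the same integer or strictly
between the same two consecutive integers. Hence $|s_i/s_j-t_i/t_j|<1/d$. Summing over $i$ and
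using~\eqref{eq:good},
\[
\left|\frac{\ip{h,x}}{s_j}-\frac{\ip{h,y}}{t_j}\right|<1\le\left|\frac{\ip{h,x}}{s_j}\right| .
\]
So the two fractions on the left have the same sign. Their denominators have the same sign as well,
and thus $\sign(\ip{h,x})=\sign(\ip{h,y})$.
\end{proof}

\subsection{From certificates to an LDT}\label{sec:halving}

The tree for Lemma~\ref{lem:halving} is described below. All ties and choices are settled by a fixed
rule, so each query depends only on $H$, $Q$ and the earlier answers.

\begin{tcolorbox}
\begin{center}
{\bf Halving tree for $H$ with queries from $Q$}
\end{center}
Input: a hidden point $x\in\R^d$\\
Output: $\A_H(x)$
\begin{enumerate}
\item[(1)] Let $V=\{\A_Q(z):z\in\R^d\}$.
\item[(2)] Repeat:
\begin{enumerate}
\item[(2.1)] For each $q\in Q$, let $\sigma(q)$ be a most frequent sign of $q$ among the patterns in $V$.
\item[(2.2)] If $\sigma=\A_Q(y)$ for some $y\in\R^d$, choose $S\subseteq Q$ with $|S|\le m$ that infers
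$H$ at $y$. If not, choose $S\subseteq Q$ with $|S|\le d+1$ such that no point has the signs $\sigma$
on all of $S$.
\item[(2.3)] Query every $q\in S$. If all the answers match $\sigma$, output $\A_H(y)$ and stop.
\item[(2.4)] Delete from $V$ the patterns that contradict the answers.
\end{enumerate}
\end{enumerate}
\end{tcolorbox}

\begin{proof}[Proof of Lemma~\ref{lem:halving}]
The set $S$ in step (2.2) exists. In the first case this is the hypothesis. In the second case, the
convex sets $\{z:\sign(\ip{q,z})=\sigma(q)\}$, for $q\in Q$, have empty intersection, and
Theorem~\ref{thm:helly} applies.

If all the answers in step (2.3) match $\sigma$, then we are in the first case and $x$ agrees with $y$
on $S$. So $\A_H(x)=\A_H(y)$, and the output is correct.

In any other round, some query $q$ receives an answer different from $\sigma(q)$. In $V$, this answer is
no more frequent than $\sigma(q)$, so at most half of the patterns survive step (2.4). Initially
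$|V|=N$, and $\A_Q(x)$ is never deleted. Hence at most $\log_2N$ rounds precede the last one.
Every round makes at most $m$ queries.
\end{proof}

\end{document}
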